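\documentclass{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Universally measurable actions of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study when a measure-preserving action of a Polish group, given only up to nullsets, can be realized as an action on points. Glasner, Tsirelson and Weiss showed that the rotations of an infinite-dimensional Gaussian measure have no Borel realization, and asked whether a universally measurable one might exist. We prove that none exists, even if the probability space is allowed to be non-standard. More generally, for every Polish group, a Boolean action which has a universally measurable realization has a Borel one. The proof uses sequences of small group elements which are selected depending on a random point, but stay in a deterministic compact set. The same selections show that the existence of a Borel realization can be tested by almost sure convergence along one sequence of group elements at a time.
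\end{abstract}

\section{Introduction}

The symmetries of a probability space are often defined only almost everywhere, with an exceptional set which depends on the symmetry. Such a \emph{Boolean action} is said to have a \emph{spatial model} if it comes from a Borel action on the points of a standard Borel space. Mackey \cite{Mackey} proved that spatial models always exist for locally compact Polish groups. This was extended to closed groups of permutations of $\mathbb{N}$ in \cite{GW} and to isometry groups of locally compact separable metric spaces in \cite{KS}. For general Polish groups it is false. Glasner, Tsirelson and Weiss \cite{GTW} showed that no nontrivial Boolean action of a L\'evy group has a spatial model. Their main example is the orthogonal group of a Hilbert space acting on the Gaussian measure. Further examples can be found in \cite{MS} and \cite{HS}.

In \cite[Remark 1.11]{GTW} the question is raised whether the Gaussian action can be realized on points once Borel measurability is weakened to universal measurability. To our knowledge it has remained open. The weaker condition is the natural one in probability: it says that a random group element, applied to a random point, gives a random point. The known obstructions rest on the theorem of Becker and Kechris \cite{BK} that Borel actions embed into continuous ones. That is a Baire category result, and universally measurable maps need not have the Baire property.

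There is evidence on both sides. Under the continuum hypothesis, medial limits turn convergence in probability into a universally measurable pointwise operation \cite{Meyer}. Under the same hypothesis, T\"ornquist \cite{Tornquist} realized every Boolean action by an action in which each single group element is a Borel map. On the other hand, Rosendal \cite{Rosendal} proved that universally measurable homomorphisms between Polish groups are continuous. His theorem does not decide the question, because the homomorphism which defines the Gaussian action is continuous to begin with.

Our purpose is to answer the question for all Polish groups and all Boolean actions.

The strategy is borrowed from Scheutzow and Vorkastner \cite[Lemma 3.1]{SV}. They show that the nullsets in the definition of a pullback attractor need not depend on the attracted compact set. Assuming the contrary, they measurably select a convergent sequence of offending points, confine it to a deterministic compact set, and contradict their hypothesis on that set. We apply this scheme to sequences of group elements. Here we also have to control the law of the point after it has been moved. We therefore use randomized selections, which we obtain from the Hahn--Banach theorem.

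In Section \ref{sec:model} we first construct these selections. As a by-product we get a counterpart of the lemma from \cite{SV}: a spatial model exists as soon as, along each sequence converging to the identity, a dense set of functions converges almost surely. We then multiply infinitely many selections. The product is a random group element which erases a given signed measure, and this is impossible for an invertible measurable map. The outcome is Theorem \ref{thm:main}: a Boolean action which is a factor of a universally measurable action, on any probability space, has a spatial model. Three further ingredients have classical origins. Infinite random products were used to exploit universal measurability by Christensen \cite{Christensen}. Their inductive choice resembles the construction of random walks with trivial boundary in \cite{KV}. Kernels on a relatively independent product are familiar from \cite{Furstenberg}.

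In Section \ref{sec:gauss} we apply the theorem to L\'evy groups and to the Gaussian measure. The answer to the question from \cite{GTW} is negative, and it remains so for the orthogonal operators which differ from the identity by a trace class operator.

Borel models have also been studied for infinite invariant measures and for quasi-invariant measures (\cite{AR}, \cite{HL}, \cite{AP}). We do not treat these cases. Our proof uses an invariant probability measure, as does the question in \cite{GTW}.

\section{Notation and preliminaries}

Throughout, $G$ is a Polish group with identity $e$. We fix a compatible right-invariant metric bounded by $1$ and write $|g|$ for the distance from $g$ to $e$. Then $|g^{-1}|=|g|$ and $|gh|\le |g|+|h|$. All functions are real-valued. Probability spaces are arbitrary unless stated otherwise.

\begin{definition}
An \emph{action mod $0$} of $G$ on $(X,\cF,\mu)$ is a homomorphism from $G$ to the group of measure-preserving automorphisms of the measure algebra. It is called
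\begin{enumerate}
\item[(i)] \emph{continuous} if $\mu(gA\,\triangle\,A)\to0$ as $g\to e$ for every $A\in\cF$,
\item[(ii)] a \emph{Boolean action} if it is continuous and the measure algebra is separable,
\item[(iii)] a \emph{factor} of an action mod $0$ on $(Z,\cZ,\nu)$ if there is an equivariant measure-preserving embedding of the measure algebra of $X$ into that of $Z$.
\end{enumerate}
\end{definition}

An action mod $0$ induces isometries $f\mapsto gf$ of the spaces $L^p(\mu)$ which preserve products, order and integrals. They commute with $\E(\cdot\mid\cB)$ whenever the $\sigma$-algebra $\cB\subset\cF$ is invariant up to nullsets. In case (iii) we regard $L^p(\mu)$ as a subspace of $L^p(\nu)$.

A subset of a measurable space is \emph{universally measurable} if it lies in the completion of the $\sigma$-algebra with respect to every probability measure. We extend finite signed measures to these sets without change of notation. A map $T$ is universally measurable if preimages of measurable sets are universally measurable. In that case, for every universally measurable set $U$ the set $T^{-1}U$ is universally measurable, and $\lambda(T^{-1}U)=(T_*\lambda)(U)$ for every finite signed measure $\lambda$.

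\begin{definition}
A \emph{universally measurable action} of $G$ on $(X,\cF,\mu)$ is a map $(g,x)\mapsto gx$ such that
\begin{enumerate}
\item[(i)] $ex=x$ and $g(hx)=(gh)x$ for all $g,h\in G$ and all $x\in X$,
\item[(ii)] the map is universally measurable from $(G\times X,\cB(G)\otimes\cF)$ to $(X,\cF)$, where $\cB(G)$ is the Borel $\sigma$-algebra,
\item[(iii)] $\mu(gA)=\mu(A)$ for all $g\in G$ and $A\in\cF$.
\end{enumerate}
It is a \emph{model} of every action mod $0$ which is isomorphic to the one given by $gf=f\circ g^{-1}$. A model is \emph{spatial} if $X$ is a standard Borel space and the map in (ii) is Borel.
\end{definition}

Given an action mod $0$ and an invariant $\sigma$-algebra $\cB\subset\cF$, we put
\begin{align*}
\|v\|_{\cB}:=\big\|\E(v^2\mid\cB)\big\|_\infty^{1/2},\qquad
C(\cB):=\Big\{v\in L^\infty(\mu):\lim_{g\to e}\|gv-v\|_{\cB}=0\Big\}.
\end{align*}
The elements of $C(\cB)$ need not be $\cB$-measurable. The space $C(\cB)$ is $G$-invariant, since $\|ghv-hv\|_\cB=\|h^{-1}ghv-v\|_\cB$. For $\cB=\cF$ the norm is that of $L^\infty(\mu)$, and the elements of $C(\cF)$ are called \emph{$G$-continuous}. They form an algebra containing the constants. Hence they are dense in $L^2(\mu)$ exactly when they generate $\cF$ up to nullsets, and \cite[Theorem 2.2]{GTW} can be stated as follows.

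\begin{theorem}[Glasner, Tsirelson and Weiss]\label{thm:GTW}
A Boolean action has a spatial model if and only if the $G$-continuous functions are dense in $L^2(\mu)$.
\end{theorem}

\section{Spatial model}\label{sec:model}

We are going to show that a universally measurable action has many $G$-continuous functions. Until Theorem \ref{thm:main} we fix an action mod $0$ on $(Z,\cZ,\nu)$ and an invariant $\sigma$-algebra $\cB\subset\cZ$. The action is not assumed to be continuous.

A \emph{$\cB$-selection} is a family $\alpha=(\alpha_g)_{g\in G}$ of nonnegative $\cB$-measurable elements of $L^\infty(\nu)$ which has finite support $\{g:\alpha_g\ne0\}$ and satisfies $\sum_g\alpha_g=1$. Let $|\alpha|$ be the maximum of $|g|$ over the support, and define
\begin{align*}
c_\alpha:=\sum_g|g|\,\alpha_g,\qquad P_\alpha s:=\sum_g g(\alpha_g s)\quad\text{for } s\in L^1(\nu).
\end{align*}
One should think of $\alpha_g(z)$ as the probability of selecting $g$ at the point $z$. If the point has density $s$, then the moved point has density $P_\alpha s$. The operator $P_\alpha$ is a contraction of $L^1(\nu)$. If $\beta$ is another $\cB$-selection, then $P_\beta P_\alpha=P_\delta$, where $\delta_k=\sum_{hg=k}\alpha_g\cdot g^{-1}\beta_h$ defines a $\cB$-selection with $|\delta|\le|\alpha|+|\beta|$.

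We begin with a conditional form of Moreau--Yosida regularization.

\begin{lemma}\label{lem:reg}
Let $\varphi\in L^\infty(\nu)$, and let $M$ be the closure in $L^2(\nu)\times L^2(\nu)$ of the set of pairs
\begin{align}\label{eq:pairs}
\Big(\sum_g\alpha_g\cdot g^{-1}\varphi,\;c\Big),
\end{align}
where $\alpha$ is a $\cB$-selection and $c$ is $\cB$-measurable with $c_\alpha\le c\le1$. For every $\varepsilon>0$ there is $(v,c)\in M$ with $v\in C(\cB)$ and $\int c\dd\nu<\varepsilon$.
\end{lemma}

\begin{proof}
All $(v,c)\in M$ satisfy $|v|\le\|\varphi\|_\infty$ and $0\le c\le1$. Moreover, for $(v,c),(v',c')\in M$,
\begin{enumerate}
\item[(a)] $b\,(v,c)+(1-b)(v',c')\in M$ for every $\cB$-measurable $b$ with values in $[0,1]$,
\item[(b)] $(hv,\min\{1,hc+|h|\})\in M$ for every $h\in G$.
\end{enumerate}
It suffices to check this for pairs of the form \eqref{eq:pairs}. For (a), use the selection $b\alpha+(1-b)\alpha'$. For (b), use the selection $\beta$ given by $\beta_{gh^{-1}}=h\alpha_g$, which satisfies $c_\beta\le\min\{1,hc_\alpha+|h|\}$.

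Fix $L>0$ and put $j(v,c):=\E(v^2\mid\cB)+Lc$. The set $M$ is closed, bounded and convex, so the continuous convex functional $\int j\dd\nu$ attains its minimum at some $(v,c)\in M$. Write $j_0:=j(v,c)$. Every $(v',c')\in M$ satisfies $j(v',c')\ge j_0$ almost surely. Otherwise (a) would allow us to lower the integral by switching to $(v',c')$ on the set $\{j(v',c')<j_0\}$. Applying this inequality to the midpoint of $(v,c)$ and $(v',c')$ gives
\begin{align*}
\E\big((v'-v)^2\mid\cB\big)\le2\big(j(v',c')-j_0\big).
\end{align*}
For the pair in (b) we obtain
\begin{align}\label{eq:mid}
0\le \E\big((hv-v)^2\mid\cB\big)\le2\big(hj_0+L|h|-j_0\big).
\end{align}
With $h^{-1}$ in place of $h$ this shows $j_0\le h^{-1}j_0+L|h|$, that is, $hj_0\le j_0+L|h|$. Now \eqref{eq:mid} yields $\|hv-v\|_\cB^2\le4L|h|$, so $v\in C(\cB)$. Finally $(\varphi,0)\in M$, and hence $L\int c\dd\nu\le\int\varphi^2\dd\nu$. It remains to take $L$ large.
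\end{proof}

\begin{lemma}\label{lem:sel}
Let $s\in L^1(\nu)$ satisfy $\int sv\dd\nu=0$ for all $v\in C(\cB)$. For every $\varepsilon>0$ there is a $\cB$-selection $\alpha$ with $|\alpha|\le\varepsilon$ and $\|P_\alpha s\|_1\le\varepsilon$.
\end{lemma}

\begin{proof}
The set
\begin{align*}
N:=\Big\{(P_\alpha s,t):\alpha\text{ is a $\cB$-selection},\ t\ge\int c_\alpha\dd\nu\Big\}\subset L^1(\nu)\times\mathbb{R}
\end{align*}
is convex. Suppose that $(0,0)$ is not in its closure. By the Hahn--Banach theorem there are $\varphi\in L^\infty(\nu)$ and $\kappa\in\mathbb{R}$ with $\int\varphi r\dd\nu+\kappa t\ge1$ for all $(r,t)\in N$. Since
\begin{align}\label{eq:adjoint}
\int\varphi\,P_\alpha s\dd\nu=\int s\sum_g\alpha_g\cdot g^{-1}\varphi\dd\nu,
\end{align}
we get $\int sv\dd\nu+\kappa\int c\dd\nu\ge1$ for all pairs $(v,c)$ of the form \eqref{eq:pairs}. These pairs are uniformly bounded, so the inequality extends to $M$. This contradicts Lemma \ref{lem:reg}.

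Hence there are $\cB$-selections $\alpha^k$ with $\|P_{\alpha^k}s\|_1\to0$ and $\int c_{\alpha^k}\dd\nu\to0$. The weight $b_k:=\sum_{|g|>\varepsilon}\alpha^k_g$ is at most $\min\{1,c_{\alpha^k}/\varepsilon\}$, so $\int b_k|s|\dd\nu\to0$. Transferring this weight to $e$ gives a selection $\alpha$ with $|\alpha|\le\varepsilon$ and
\begin{align*}
\|P_\alpha s\|_1\le\|P_{\alpha^k}s\|_1+2\int b_k|s|\dd\nu .
\end{align*}
The right-hand side is at most $\varepsilon$ for large $k$.
\end{proof}

The next statement is the counterpart of \cite[Lemma 3.1]{SV} mentioned in the introduction. Both the functions and the nullsets in its hypothesis may depend on the sequence.

\begin{proposition}\label{prop:seq}
Suppose that for every sequence $g_k\to e$ the functions $f\in L^\infty(\nu)$ with $g_kf\to f$ almost surely are dense in $L^2(\nu)$. Then the $G$-continuous functions are dense in $L^2(\nu)$.
\end{proposition}

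\begin{proof}
Let $s\in L^2(\nu)$ be orthogonal to $C(\cZ)$. By Lemma \ref{lem:sel} there are $\cZ$-selections $\alpha^n$ with $|\alpha^n|\le1/n$ and $\|P_{\alpha^n}s\|_1\le1/n$. Their supports $F_n$ are finite. Listing the elements of $F_1^{-1},F_2^{-1},\dots$ therefore gives a deterministic sequence $g_k\to e$. If $f$ is bounded and $g_kf\to f$ almost surely, then \eqref{eq:adjoint} and dominated convergence give
\begin{align*}
\Big|\int fs\dd\nu\Big|\le\frac{\|f\|_\infty}{n}+\int|s|\max_{g\in F_n}|g^{-1}f-f|\dd\nu\longrightarrow0 .
\end{align*}
Such functions $f$ are dense, so $s=0$.
\end{proof}

We now compose infinitely many selections. This is the only place where an action on points and the completeness of $G$ are used.

\begin{lemma}\label{lem:product}
Let $G$ have a universally measurable action on $(X,\cF,\mu)$ whose action mod $0$ is a factor of the action on $(Z,\cZ,\nu)$. If $s\in L^1(\nu)$ satisfies
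\begin{align}\label{eq:orth}
\E(sv\mid\cB)=0\quad\text{for all }v\in C(\cB),
\end{align}
then $\int sf\dd\nu=0$ for all $f\in L^\infty(\mu)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Selections for finitely many functions.}
Let $R$ be the linear space of all functions in $L^1(\nu)$ with property \eqref{eq:orth}. It is stable under $G$ and under multiplication by bounded $\cB$-measurable functions. Hence it is stable under every $P_\alpha$.

Given $r_1,\dots,r_k\in R$ and $\varepsilon>0$, there is a single $\cB$-selection $\alpha$ with $|\alpha|\le\varepsilon$ and $\|P_\alpha r_i\|_1\le\varepsilon$ for all $i$. Indeed, choose $\beta^1,\dots,\beta^k$ successively, where $\beta^i$ is obtained from Lemma \ref{lem:sel} for the function $P_{\beta^{i-1}}\cdots P_{\beta^1}r_i$ and the number $\varepsilon/k$. Since all these operators are contractions, $P_\alpha=P_{\beta^k}\cdots P_{\beta^1}$ has the required property.

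\emph{Step 2: A compact set of infinite products.}
We construct $\cB$-selections $\alpha^1,\alpha^2,\dots$ with supports $F_1,F_2,\dots$. For a word $w=(g_{n+1},\dots,g_m)\in F_{n+1}\times\dots\times F_m$ put
\begin{align*}
h_w:=g_m\cdots g_{n+1},\qquad a_w:=\prod_{i=n+1}^m(g_{i-1}\cdots g_{n+1})^{-1}\alpha^i_{g_i},
\end{align*}
with $h_w=e$ and $a_w=1$ if $w$ is empty. For consecutive words $w,w'$ we have
\begin{align}\label{eq:concat}
a_{ww'}=a_w\cdot h_w^{-1}a_{w'} .
\end{align}
Let $W_m:=F_1\times\dots\times F_m$. For $w\in W_m$ and $r\in L^1(\nu)$ define $r_w:=h_w(a_wr)$. Then $s_w\in R$. For $g\in F_{m+1}$ we have $s_{wg}=g(\alpha_g^{m+1}s_w)$, and thus
\begin{align}\label{eq:sum}
\sum_{g\in F_{m+1}}s_{wg}=P_{\alpha^{m+1}}s_w .
\end{align}
Let $D$ be a complete compatible metric on $G$, and suppose that $\alpha^1,\dots,\alpha^m$ have been chosen, where $m\ge0$. Since $W_m$ is finite, Step 1 allows us to choose $\alpha^{m+1}$ such that
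\begin{align}\label{eq:choice}
\sum_{w\in W_m}\|P_{\alpha^{m+1}}s_w\|_1\le2^{-m}
\end{align}
and $D(gh_w,h_w)\le2^{-m}$ for all $w\in W_m$ and $g\in F_{m+1}$.

Let $\Sigma_n$ be the compact space $\prod_{i>n}F_i$, and denote by $[w]$ the cylinder of sequences starting with $w$. The limit
\begin{align*}
t_n(\sigma):=\lim_{m\to\infty}g_m\cdots g_{n+1},\qquad\sigma=(g_{n+1},g_{n+2},\dots)\in\Sigma_n,
\end{align*}
exists uniformly with respect to $D$ if $n=0$. Multiplying from the right by $h_w^{-1}$ for some $w\in W_n$, we see that it exists and is continuous in $\sigma$ for every $n$. Moreover,
\begin{align}\label{eq:tail}
t_0(w\sigma)=t_n(\sigma)h_w\qquad\text{for }w\in W_n,\ \sigma\in\Sigma_n .
\end{align}

\emph{Step 3: The joint law of the point and the selected sequence.}
For $r\in L^1(\nu)$ and $n\ge0$ there is a unique finite signed measure $\lambda_n^r$ on $\Sigma_n\times X$ such that
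\begin{align*}
\lambda_n^r([w]\times A)=\int 1_A\,a_w\,r\dd\nu
\end{align*}
for all cylinders $[w]\subset\Sigma_n$ and all $A\in\cF$. To construct it we may assume $r\ge0$. As a function of $A$, the right-hand side has a density $p_w\ge0$ with respect to $\mu$. The countably many identities $\sum_gp_{wg}=p_w$ hold outside one nullset, on which we set all $p_w$ to zero. For each $x$ the numbers $p_w(x)$ then define a finite measure on $\Sigma_n$, and we integrate this kernel with respect to $\mu$. The measure $\lambda_n^r$ is linear in $r$ and has total variation at most $\|r\|_1$. Its second marginal is absolutely continuous with respect to $\mu$.

Let $w\in W_n$. By \eqref{eq:concat} and the invariance of $\nu$,
\begin{align*}
\lambda_0^r\big([ww']\times h_w^{-1}A\big)=\int h_w^{-1}(1_Aa_{w'})\,a_wr\dd\nu=\lambda_n^{r_w}([w']\times A).
\end{align*}
Therefore the universally measurable map $(w\sigma,x)\mapsto(\sigma,h_wx)$ carries the restriction of $\lambda_0^r$ to $[w]\times X$ onto $\lambda_n^{r_w}$.

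\emph{Step 4: The product erases $s$.}
Define $\Theta(\sigma,x):=(\sigma,t_0(\sigma)x)$. This is a universally measurable map from $\Sigma_0\times X$ to itself. We claim that $\Theta_*\lambda_0^s=0$.

Fix $A\in\cF$. By universal measurability,
\begin{align*}
I_n(r):=\lambda_n^r\big(\{(\sigma,x):t_n(\sigma)x\in A\}\big)
\end{align*}
is a well-defined linear functional on $L^1(\nu)$ of norm at most $1$. The action law holds at every point, so \eqref{eq:tail} gives $t_0(w\sigma)x=t_n(\sigma)(h_wx)$. Together with Step 3 this shows
\begin{align*}
(\Theta_*\lambda_0^s)([w]\times A)=I_n(s_w)\qquad\text{for }w\in W_n .
\end{align*}
Now let $u\in W_\ell$ and $m\ge\ell$. We split $[u]$ into cylinders of length $m+1$ and use \eqref{eq:sum} and \eqref{eq:choice} to obtain
\begin{align*}
\big|(\Theta_*\lambda_0^s)([u]\times A)\big|=\Big|\sum_{w\in W_m,\,[w]\subset[u]}I_{m+1}(P_{\alpha^{m+1}}s_w)\Big|\le2^{-m}.
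\end{align*}
Since $m$ is arbitrary, $\Theta_*\lambda_0^s$ vanishes on all sets $[u]\times A$. This proves the claim.

The map $\Theta$ is a bijection, and its inverse $(\sigma,y)\mapsto(\sigma,t_0(\sigma)^{-1}y)$ is universally measurable as well. Hence $\lambda_0^s=0$. In particular $\int1_As\dd\nu=\lambda_0^s(\Sigma_0\times A)=0$ for every $A\in\cF$.
\end{proof}

\begin{theorem}\label{thm:main}
Let a Polish group $G$ have a universally measurable action on a probability space $(X,\cF,\mu)$. Then the $G$-continuous functions are dense in $L^2(\mu)$. The induced action mod $0$ is continuous, and each of its factors with separable measure algebra has a spatial model.

In particular, a Boolean action has a universally measurable model if and only if it has a spatial model.
\end{theorem}

\begin{proof}
Let $\cS\subset\cF$ be the invariant $\sigma$-algebra generated by the $G$-continuous functions and the nullsets. We have to show that $\cS=\cF$. We shall apply Lemma \ref{lem:product} twice, first to $X$ and then to a space of pairs.

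\emph{Step 1: The space of pairs.}
Let $(Z,\cZ,\nu)$ be the relatively independent product of two copies of $X$ over $\cS$. As $X$ need not be standard, we take $Z$ to be the square of the Stone space of the measure algebra, with the $\sigma$-algebra generated by the clopen sets. The formula
\begin{align*}
\nu(A\times B):=\int\E(1_A\mid\cS)\,\E(1_B\mid\cS)\dd\mu
\end{align*}
defines a finitely additive probability on the clopen sets. It is countably additive by compactness and so extends to $\cZ$. The diagonal action of $G$ and the flip $\iota$ of the two coordinates commute and preserve $\nu$. The first coordinate makes $X$ a factor of $Z$.

The products $f\otimes f'$ with $f,f'\in L^\infty(\mu)$ span a dense subspace of $L^2(\nu)$, and
\begin{align}\label{eq:diff}
\int(f\otimes1-1\otimes f)^2\dd\nu=2\int(f\otimes1-1\otimes f)(f\otimes1)\dd\nu=2\,\|f-\E(f\mid\cS)\|_2^2 .
\end{align}
In particular $b\otimes1=1\otimes b$ for bounded $\cS$-measurable $b$.

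\emph{Step 2: Kernels.}
For $F\in L^\infty(\nu)$ and $f,v\in L^\infty(\mu)$ we have
\begin{align*}
\Big|\int F\cdot(f\otimes v)\dd\nu\Big|\le\|F\|_\infty\int|f|\,\E\big(|v|\mid\cS\big)\dd\mu\le\|F\|_\infty\|v\|_\cS\|f\|_1 .
\end{align*}
Hence there is a unique $T_Fv\in L^\infty(\mu)$ with $\int f\,T_Fv\dd\mu=\int F\cdot(f\otimes v)\dd\nu$ for all such $f$, and $\|T_Fv\|_\infty\le\|F\|_\infty\|v\|_\cS$. Since $g(T_Fv)=T_{gF}(gv)$,
\begin{align*}
\|g(T_Fv)-T_Fv\|_\infty\le\|gF-F\|_\infty\|v\|_\infty+\|F\|_\infty\|gv-v\|_\cS .
\end{align*}
Thus, if $F$ is $G$-continuous and $v\in C(\cS)$, then $T_Fv$ is $G$-continuous and therefore $\cS$-measurable.

\emph{Step 3: Every $G$-continuous function $F$ on $Z$ is symmetric.}
Let $r\in L^\infty(\mu)$ with $\E(r\mid\cS)=0$, and put $s:=T_{F\circ\iota}\,r$. For $v\in C(\cS)$ and bounded $\cS$-measurable $b$, Step 2 gives
\begin{align*}
\int svb\dd\mu=\int F\cdot(r\otimes vb)\dd\nu=\int F\cdot(rb\otimes v)\dd\nu=\int rb\,T_Fv\dd\mu=0 .
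\end{align*}
So $\E(sv\mid\cS)=0$ for all $v\in C(\cS)$. Lemma \ref{lem:product}, applied to $X$ as a factor of itself and to the $\sigma$-algebra $\cS$, shows that $s=0$. This means that $F$ is orthogonal to $r\otimes f$ for all $f\in L^\infty(\mu)$.

The same holds for the $G$-continuous function $F\circ\iota$. Consequently $F-F\circ\iota$ is orthogonal to all $r\otimes f$ and all $f\otimes r$ with $r,f$ as above. It is also orthogonal to $b\otimes b'$ for bounded $\cS$-measurable $b,b'$, because this function is symmetric. These three types of products span a dense subspace of $L^2(\nu)$. Hence $F=F\circ\iota$.

\emph{Step 4: We have $\cS=\cF$.}
Let $\cB\subset\cZ$ be the $\sigma$-algebra of $\iota$-invariant sets. It is $G$-invariant, and $\E(F\mid\cB)=(F+F\circ\iota)/2$. It follows that $\|F\|_\infty\le\sqrt2\,\|F\|_\cB$. So every element of $C(\cB)$ is $G$-continuous, and is symmetric by Step 3.

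For $f\in L^\infty(\mu)$ the function $s:=f\otimes1-1\otimes f$ is antisymmetric and therefore satisfies \eqref{eq:orth}. By Lemma \ref{lem:product} it is orthogonal to $f\otimes1$. Now \eqref{eq:diff} gives $f=\E(f\mid\cS)$.

\emph{Step 5: The remaining claims.}
We have shown that the $G$-continuous functions are dense in $L^2(\mu)$. Since $G$ acts by isometries, $\|gf-f\|_2\to0$ as $g\to e$ for every $f\in L^2(\mu)$. The conditional expectations of the $G$-continuous functions onto a factor are $G$-continuous, and they are dense in the $L^2$-space of that factor. If its measure algebra is separable, Theorem \ref{thm:GTW} provides a spatial model. Conversely, every spatial model is universally measurable.
\end{proof}

\section{Gaussian measure}\label{sec:gauss}

By Theorem \ref{thm:main}, every obstruction to spatial models is also an obstruction to universally measurable ones. We recall two such obstructions. A Boolean action is \emph{whirly} if, for all sets $A,B$ of positive measure, every neighborhood of $e$ contains some $g$ with $\mu(A\cap gB)>0$. In that case all $G$-continuous functions are constant \cite[Proposition 3.3]{GTW}. A Polish group is a \emph{L\'evy group} if it has an increasing sequence of compact subgroups with dense union whose Haar measures form a L\'evy family. In every spatial action of such a group almost every point is fixed \cite[Theorem 1.1]{GTW}.

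\begin{corollary}\label{cor:levy}
Let $G$ have a universally measurable action on $(X,\cF,\mu)$.
\begin{enumerate}
\item[(i)] Every whirly factor has a trivial measure algebra.
\item[(ii)] If $G$ is a L\'evy group, then $\mu(gA\,\triangle\,A)=0$ for all $g\in G$ and $A\in\cF$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems \ref{thm:main} and \ref{thm:GTW}. For (ii), note that the action mod $0$ is continuous and $G$ is separable. Hence the translates of $A$ generate a factor with separable measure algebra. This factor has a spatial model, so $G$ acts trivially on it.
\end{proof}

Part (i) applies, for instance, to the natural Boolean action of the automorphism group of Lebesgue measure \cite[Section 3]{GTW} and to the actions of groups of continuous circle-valued functions constructed in \cite{MS}. Part (ii) already answers the question in \cite[Remark 1.11]{GTW}. We give a direct argument, which also covers smaller groups of rotations.

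\begin{example}\label{ex:gauss}
\emph{Step 1: The action.}
Let $H$ be a separable infinite-dimensional real Hilbert space, and let $O(H)$ be its orthogonal group with the strong operator topology. Let $G$ be a Polish group which is continuously embedded in $O(H)$. We assume that each neighborhood of $e$ in $G$ contains, for some $\theta\in(0,\pi)$, all rotations by the angle $\theta$ in two-dimensional subspaces. This holds for $O(H)$. It also holds for the group of all $g\in O(H)$ such that $g-\mathrm{id}$ is of trace class, with the topology of the trace norm.

Let $(\xi(a))_{a\in H}$ be a centered Gaussian process with covariance $\langle a,b\rangle$ which generates the $\sigma$-algebra of its probability space $(\Omega,\mathcal{A},\mathbb{P})$. The rule $g\xi(a)=\xi(ga)$ defines a Boolean action of $G$. The probability densities
\begin{align*}
\rho_a:=\exp\big(\xi(a)-\|a\|^2/2\big)
\end{align*}
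span a dense subspace of $L^2(\mathbb{P})$. They satisfy $g\rho_a=\rho_{ga}$ and $\E(\rho_a\rho_b)=\exp\langle a,b\rangle$. In particular, if $a_n\to a$ weakly in $H$, then $\rho_{a_n}\to\rho_a$ weakly in $L^2(\mathbb{P})$.

\emph{Step 2: All $G$-continuous functions are constant.}
Let $f$ be $G$-continuous and put $\hat f(a):=\E(f\rho_a)$. Then $|\hat f(ga)-\hat f(a)|\le\|gf-f\|_\infty$ for all $a\in H$. Given $\varepsilon>0$, choose $\theta\in(0,\pi)$ such that $\|gf-f\|_\infty\le\varepsilon$ for all plane rotations $g$ by the angle $\theta$.

Let $u,u_1,u_2,\dots$ be orthonormal, and let $g_n$ be the rotation in the span of $u_n$ and $u$ with $g_nu_n=u_n\cos\theta+u\sin\theta$. For $t\in\mathbb{R}$ we have $tu_n\to0$ and $g_n(tu_n)\to tu\sin\theta$ weakly. Hence $|\hat f(tu\sin\theta)-\hat f(0)|\le\varepsilon$. Since $t$, $u$ and $\varepsilon$ are arbitrary, $\hat f$ is constant, and so is $f$.

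\emph{Step 3: There is no universally measurable realization.}
By Step 2 and Theorem \ref{thm:GTW}, the Boolean action has no spatial model. By Theorem \ref{thm:main} it is not a factor of any universally measurable action. Explicitly, no probability space carries both a universally measurable action of $G$ and a centered Gaussian process $(\xi(a))_{a\in H}$ with covariance $\langle a,b\rangle$ such that, for each $g\in G$ and $a\in H$,
\begin{align*}
\xi(ga)(gx)=\xi(a)(x)\qquad\text{for almost all }x .
\end{align*}
\end{example}

\begin{remark}
Joint measurability in Theorem \ref{thm:main} cannot be replaced by measurability of each group element. Under the continuum hypothesis, the action in Example \ref{ex:gauss} is realized by an action by Borel automorphisms \cite{Tornquist}.

Completeness of the group is needed as well. The orthogonal matrices which differ from the identity in finitely many entries form a dense $\sigma$-compact subgroup $G_0$ of $O(\ell^2)$. This group acts in a Borel way on $\mathbb{R}^{\mathbb{N}}$ and preserves the standard Gaussian measure. Since $g\mapsto\|gf-f\|_\infty$ is lower semicontinuous on $O(\ell^2)$, every $G_0$-continuous function $f$ is $O(\ell^2)$-continuous, and hence constant.
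\end{remark}

\end{document}
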